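# Sharp binding thresholds for bipolarons and multi-polarons in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binding of $N$ impurity atoms in a Bose-Einstein condensate is studied in the Fröhlich model with an ultraviolet cutoff, without approximations. The retarded phonon-mediated interaction is bounded by a static pair potential, uniformly in $N$ and at all coupling strengths $\alpha$. It follows that for every $\alpha$ there is a finite critical impurity-impurity repulsion above which no bipolaron or multi-polaron is bound. This contrasts with the variational prediction that strongly coupled polarons bind at any repulsion. At weak coupling the critical repulsion equals the phase separation value, $a_{II}/\xi=\alpha\mu+O(\alpha^{3/2})$, with $\mu$ a mass factor. Below it, the size of the smallest bound cluster is determined to leading order in $\alpha$. An explicit criterion for the absence of binding, independent of the cutoff, is also derived.

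## I. Introduction

An impurity atom in a Bose-Einstein condensate (BEC) is dressed by Bogoliubov excitations. As long as the condensate is weakly deformed, the resulting quasiparticle is described by a Fröhlich Hamiltonian with a tunable coupling $\alpha$ [2,3]. The same excitations mediate an attraction between impurities, which competes with their direct short-range repulsion.

Casteels, Tempere and Devreese [1] mapped out this competition with the Feynman and Landau-Pekar variational methods. For Li-6 in a Na condensate they found a bipolaron at any repulsion once $\alpha>2.71$, and they predicted larger clusters. Santamore and Timmermans [4] had related such clusters to phase separation within the Landau-Pekar approximation. These phase diagrams compare upper bounds for different particle numbers, so they prove neither binding nor its absence. Later studies of two impurities use effective interactions, few-excitation trial states and Monte Carlo methods, and go beyond the Fröhlich model [5,6]. Rigorous work on the Fröhlich model of a BEC includes its renormalization and the stability of a single moving polaron [7].

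The closest exact results concern charged particles. Frank, Lieb, Seiringer and Thomas [8] proved that optical polarons do not bind, for any $N$, if the Coulomb repulsion is large enough. Bley [9] proved a two-particle analogue for the Nelson and piezoelectric models. Those arguments use the Coulomb tail to pay for localizing the particles, and neutral atoms have no such tail. To our knowledge, absence of binding has not been proved for BEC polarons.

In this work we prove it, for all $N$ at once, and we find the exact phase boundary at weak coupling. Section II defines the model. Section III shows that a dressed impurity retains a definite amount of kinetic energy. Section IV uses this to eliminate the retardation. The three main theorems are obtained in Sec. V and compared with the variational predictions in Sec. VI. We conclude in Sec. VII.

## II. The Fröhlich model of $N$ impurities in a condensate

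We use the polaronic units $\hbar=m_I=\xi=1$ of Ref. [1], with $\xi$ the healing length, and write

$$b=\frac{m_B}{m_I},\qquad \mu=\frac{(1+b)^2}{4b},\qquad \alpha=\frac{a_{IB}^2}{\xi a_{BB}},\qquad g=4\pi\alpha\mu .$$

With $x_{ij}=x_i-x_j$, the Hamiltonian is

$$H_N=\sum_{j=1}^N\frac{p_j^2}{2}+\int d^3k\,\omega_k a_k^\dagger a_k+\sum_{j=1}^N\int\frac{d^3k}{(2\pi)^{3/2}}V_k\big(e^{ik\cdot x_j}a_k+{\rm h.c.}\big)+\sum_{i<j}V_{II}(x_{ij}),$$

$$\omega_k=\frac{k\sqrt{k^2+2}}{2b},\qquad V_k^2=\frac{g}{2b}\frac{k}{\sqrt{k^2+2}}\,\hat v(k),\qquad \hat v(k)=e^{-k^2/\Lambda^2}.$$

Here $\Lambda$ is a fixed cutoff and $v(x)>0$ is a normalized Gaussian. Energy shifts proportional to $N$ do not affect binding and are omitted. The potential $V_{II}$ is bounded and even. Our main example is

$$V_{II}=4\pi a\,v,\qquad a\ge0. \tag{1}$$

This is the first-order contact potential of Ref. [1], with $a=a_{II}/\xi$, smeared with the same cutoff.

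Let $E_N=\inf\operatorname{spec}H_N$. We say that $N$ impurities *bind* if $E_N<NE_1$. For the smallest such $N$, the energy lies below that of every decomposition into smaller clusters. The impurities may be distinguishable or bosonic. All lower bounds also hold for fermions.

The phonon-mediated interaction is

$$W(x,t)=\int\frac{d^3k}{(2\pi)^3}V_k^2e^{-\omega_k|t|}\cos(k\cdot x),\qquad \widehat W(k,\nu)=\frac{g\,\hat v(k)\,k^2/2b^2}{\nu^2+\omega_k^2}.$$

Its static limit is the smeared Yukawa potential $Y=gy$, where $\hat y=2\hat v/(k^2+2)$. We also need the mass of an impurity carrying a rigid cloud,

$$M=1+\frac23\int\frac{d^3k}{(2\pi)^3}\frac{k^2V_k^2}{\omega_k^3}\ \le\ 1+\frac{2\sqrt2}{3}\,b^2\alpha\mu . \tag{2}$$

Throughout, $\mathcal K=\sum_jp_j^2/2$. Constants $C$ may depend on $b$, on $\Lambda$ and on a parameter $\eta$ introduced in Sec. IV. They never depend on $N$ or $\alpha$.

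## III. All-coupling inequalities for a single polaron

### A. Path integral

For a path on $[0,T]$ let $\mathcal S[x]=\frac12\int_0^T\!\int_0^TW(x(t)-x(s),t-s)\,dt\,ds$. Let $f$ be the $L^2$-normalized indicator function of a ball in $\mathbb R^3$. With $\mathcal D_{x_0}x$ the Wiener measure, define

$$dP=dx_0\,\mathcal D_{x_0}x\;f(x(0))f(x(T))\,e^{\mathcal S[x]+TE_1}.$$

We use the standard Feynman-Kac formulas [10]. First, $E_1=-\lim_{T\to\infty}T^{-1}\log z_T$, where $z_T=\int\mathcal D_0x\,e^{\mathcal S}$. Second, with $\Omega$ the phonon vacuum,

$$Z_T:=\big\langle f^{\otimes N}\Omega,\,e^{-T(H_N-NE_1)}f^{\otimes N}\Omega\big\rangle=\int dP^{\otimes N}\exp\Big(\mathcal C-\int_0^T\sum_{i<j}V_{II}(x_{ij}(t))\,dt\Big),$$

$$\mathcal C=\sum_{i<j}\mathcal C_{ij},\qquad \mathcal C_{ij}=\int_0^T\!\!\int_0^TW(x_i(t)-x_j(s),t-s)\,dt\,ds .$$

In the position representation of the field, $e^{-TH_N}$ preserves positivity. The vectors dominated by a multiple of $f^{\otimes N}\Omega$, for some ball, are dense. Hence

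$$\log Z_T\le -T\epsilon+O(1)\ \text{ for every ball}\quad\Longrightarrow\quad E_N-NE_1\ge\epsilon . \tag{3}$$

### B. Kinetic energy of a dressed impurity

We first take finitely many nonzero wave vectors $k$, with amplitudes $d_k>0$. Each carries an oscillator coordinate $q_k\in\mathbb R^2$, and $\gamma$ denotes the standard Gaussian measure of all the $q_k$. On $L^2(dx\,d\gamma)$ consider

$$H'=\frac{p^2}2+\sum_k\Big[\omega_k(-\Delta_{q_k}+q_k\cdot\nabla_{q_k})+d_k\,q_k\cdot(\cos k\!\cdot\!x,\ \sin k\!\cdot\!x)\Big].$$

Its retarded kernel is $W'=\sum_kd_k^2e^{-\omega_k|t|}\cos(k\cdot x)$.

The operator $H'$ commutes with the translations $x\to x+x'$, combined with a rotation of each $q_k$ by the angle $k\cdot x'$. On invariant functions it has compact resolvent. Let $E'$ be its lowest eigenvalue there, and let $\psi_0=\lim_{t\to\infty}e^{-t(H'-E')}1$ be the corresponding positive, smooth eigenfunction.

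**Lemma 1.** *Suppose that $1+2\sum_k(n\cdot k)^2d_k^2/\omega_k^3\le M$ for all unit vectors $n$. Then every $\Psi$ in the form domain, with density $\rho(x)=\int|\Psi|^2d\gamma$, satisfies*

$$\langle\Psi,(H'-E')\Psi\rangle\ge\frac1{2M}\int|\nabla\sqrt\rho|^2 .$$

For zero coupling this is the Hoffmann-Ostenhof inequality [11]. Related upper bounds on the effective mass are due to Betz and Spohn [12] and to Polzer [13]. The latter obtains $m^*\le M$ for a class of gapped models. Lemma 1 controls arbitrary states and needs no uniform gap.

*Proof.* In the Feynman-Kac formula for $e^{-tH'}1$, the oscillator paths are $q_k(s)=e^{-\omega_ks}q_k+\text{noise}$. The exponent is therefore Lipschitz in $q_k$ with constant $d_k/\omega_k$. Letting $t\to\infty$ gives

$$|\nabla_{q_k}\psi_0^2|\le 2(d_k/\omega_k)\,\psi_0^2 . \tag{4}$$

It suffices to take $\Psi=h\psi_0$ with $h$ smooth and compactly supported. Then $\langle\Psi,(H'-E')\Psi\rangle=\int\mathcal E(x)\,dx$, where

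$$\mathcal E(x)=\int\Big(\tfrac12|\nabla_xh|^2+\sum_k\omega_k|\nabla_{q_k}h|^2\Big)\psi_0^2\,d\gamma .$$

Let $J$ be the rotation by $\pi/2$. Translation invariance gives $\nabla_x\psi_0^2=-\sum_kk\,(Jq_k)\cdot\nabla_{q_k}\psi_0^2$. Since $J$ is antisymmetric,

$$(Jq_k)\cdot\nabla_{q_k}\psi_0^2=(\nabla_{q_k}-q_k)\cdot J\nabla_{q_k}\psi_0^2 .$$

A Gaussian integration by parts then yields

$$n\cdot\nabla\rho=\int\Big[\psi_0^2\,n\cdot\nabla_x|h|^2+\sum_k(n\cdot k)\,\nabla_{q_k}|h|^2\cdot J\nabla_{q_k}\psi_0^2\Big]d\gamma .$$

By (4) and the Schwarz inequality,

$$|n\cdot\nabla\rho|^2\le4\rho\,\mathcal E\Big(2+4\sum_k(n\cdot k)^2d_k^2/\omega_k^3\Big)\le 8M\rho\,\mathcal E .$$

Thus $|\nabla\sqrt\rho|^2\le2M\mathcal E$. ∎

### C. The polaron in an external potential

We now return to the continuum model.

**Lemma 2.**

*(a) Let $G(x,t)$, $\partial_tG$ and the first two spatial derivatives of $G$ be bounded and continuous. For every real $c$,*

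$$\int dP\,\exp\int_0^T\Big[(\partial_t+c\Delta)G-\big(\tfrac12+2Mc^2\big)|\nabla G|^2\Big](x(t),t)\,dt\le e^{2\sup|G|}.$$

*(b) For bounded $U$ on $\mathbb R^{3N}$,*

$$\int dP^{\otimes N}e^{-\int_0^TU\,dt}\le e^{-T\inf\operatorname{spec}(\mathcal K/M+U)} .$$

*In particular $P$ has total mass at most one.*

*(c) Let $U$ be bounded on $\mathbb R^3$, with $U\le p^2/M$ as operators. For every $\tau$,*

$$\int dP^{\otimes2}\exp\int U(x_1(t)-x_2(t-\tau))\,dt\le1,$$

*where the inner integral runs over $t$ with $t,\,t-\tau\in[0,T]$.*

*Proof.* We first treat finitely many modes.

(a) We use the exponential weight of Davies [14]. Let $U(x,t)$ be the expression in square brackets. Let $\Psi_t$ solve $\partial_t\Psi_t=(E'-H'+U)\Psi_t$ with $\Psi_0=f\Omega$. The integral to be bounded equals $\langle f\Omega,\Psi_T\rangle$. For $\tilde\Psi=e^{-G}\Psi_t$, with density $\rho$,

$$\frac12\frac{d}{dt}\|\tilde\Psi\|^2=-\langle\tilde\Psi,(H'-E')\tilde\Psi\rangle+\int\rho\,\big(c\Delta G-2Mc^2|\nabla G|^2\big).$$

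The right side is nonpositive, by Lemma 1 and $\int|\nabla\sqrt\rho+2Mc\sqrt\rho\,\nabla G|^2\ge0$. Hence $\|\Psi_T\|\le e^{2\sup|G|}$.

(b) The measure $P^{\otimes N}$ describes $N$ impurities, each with its own field. Write $h_j$ for $H'-E'$ acting on copy $j$. Apply Lemma 1 to each copy with the other variables fixed, and use the convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$. This gives $\sum_jh_j+U\ge\inf\operatorname{spec}(\mathcal K/M+U)$.

(c) For $0\le\tau\le T$ the integral is the expectation of $e^{-\tau h_2}e^{-(T-\tau)(h_1+h_2-U)}e^{-\tau h_1}$ in a unit vector. The relative kinetic energy in $\mathcal K/M$ is $p^2/M$, so $h_1+h_2-U\ge0$ as in (b). All three factors are therefore contractions. Negative $\tau$ is symmetric, and $|\tau|>T$ is covered by (b).

To reach the continuum, take Riemann sums for $V_k^2\,d^3k/(2\pi)^3$. Multiply the weights by a factor tending to one so that the hypothesis of Lemma 1 holds. At fixed $T$ the actions converge boundedly.

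The interaction between two adjacent time intervals is at most $J_0=\sum_kd_k^2/\omega_k^2$ in modulus. Hence $\log z'_T$ is additive in $T$ up to $J_0$, and $|\log z'_T+TE'|\le J_0$. The same holds in the continuum, and $J_0$ stays bounded because $\int V_k^2\omega_k^{-2}d^3k<\infty$. Therefore $E'\to E_1$, and (a)–(c) pass to the limit. ∎

## IV. Reduction to a static $N$-body Hamiltonian

**Proposition.** *Let $0<\eta<1$, and let $\Phi$ be either $gv$ or $Y$. There is a number $A\le C(\alpha^{3/2}+\alpha^9)$, independent of $N$ and $V_{II}$, such that*

$$E_N-NE_1\ \ge\ \inf\operatorname{spec}\Big(\frac{1-\eta}{M}\,\mathcal K+\sum_{i<j}\Big[V_{II}(x_{ij})-\Phi(x_{ij})-\frac{A}{(1+|x_{ij}|)^4}\Big]\Big). \tag{5}$$

The exact energy $E_1$ appears on the left, although it is never computed. The proof occupies this section. Terms written $O(1)$ may depend on $N$ and $\alpha$. They do not depend on $T$ or on the regulator $\delta$ used below.

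### A. Entropy

We use the entropy method familiar from Refs. [15]. Let $Q$ be the probability measure obtained by normalizing the integrand of $Z_T$. Let $\mathbb E$ be its expectation, and put $I=\mathbb E\log(dQ/dP^{\otimes N})$. Then

$$\log Z_T=\mathbb E\Big[\mathcal C-\int_0^T\sum_{i<j}V_{II}\,dt\Big]-I . \tag{6}$$

For any bounded functional $\mathcal A$, Jensen's inequality gives

$$\mathbb E\mathcal A\le I+\log\int e^{\mathcal A}\,dP^{\otimes N}. \tag{7}$$

Taking $\mathcal A=0$ shows that $I\ge0$.

For a family of functions $G_j(x,t)$ we abbreviate

$$[G]=\sum_j\mathbb E\int_0^TG_j(x_j(t),t)\,dt .$$

Suppose that $G_j$ depends on the paths $x_1,\dots,x_{j-1}$ only. Apply Lemma 2(a) to $\lambda G_N$ in the integral over $x_N$, then to $\lambda G_{N-1}$, and so on. With (7) we obtain, for every $\lambda>0$,

$$[(\partial_t+c\Delta)G]\le\frac I\lambda+\lambda\big(\tfrac12+2Mc^2\big)\big[|\nabla G|^2\big]+2\sum_j\sup|G_j| . \tag{8}$$

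The supremum includes the dependence on the earlier paths.

### B. Decomposition into squares

Put $c=-1/2b$ if $\Phi=gv$, and $c=0$ if $\Phi=Y$. Let $D=\partial_t+c\Delta$. In both cases

$$\widehat\Phi(k)-\widehat W(k,\nu)=\widehat\Phi(k)\,\frac{\nu^2+c^2k^4}{\nu^2+\omega_k^2}=2g\int_0^\infty\frac{d\ell}\ell\,\big|\ell\,\widehat{D\psi_\ell}\big|^2, \tag{9}$$

where

$$\widehat\psi_\ell=(\widehat\Phi/g)^{1/2}\,e^{-\ell^2(\nu^2+\omega_k^2)/2}.$$

Decomposing a positive kernel into squares follows the ideas of Onsager and of Fefferman and de la Llave [16].

Let $r=\max(1,\ell)$ and $\chi_\ell(x,t)=\ell^{-1}e^{-|x|/r-2|t|/\ell}$. Uniformly in $\ell$,

$$|\psi_\ell|+r|\nabla\psi_\ell|+\ell|D\psi_\ell|\le C_0\,r^{-3}\chi_\ell . \tag{10}$$

To see this, note that the time factor of $\psi_\ell$ is a normalized Gaussian of width $\ell$. In the variable $q=rk$, the spatial factor of $\widehat\psi_\ell$ is $e^{-A_1q^2-A_2q^4}$, multiplied by $(1+q^2/2r^2)^{-1/2}$ if $\Phi=Y$. Here $1/C\le A_1\le C$ and $0\le A_2\le C$. Shift $q$ by an imaginary unit vector along $x$. On the shifted contour the factor is at most $Ce^{-|\operatorname{Re}q|^2/C}$, and the shift produces $e^{-|x|/r}$. Derivatives only insert powers of $q/r$, and $\ell/r^2\le1$. This proves (10).

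For $(z,\tau)\in\mathbb R^4$ define

$$X_j=\frac{r^3\ell}{C_0}\int_0^T(D\psi_\ell)(x_j(t)-z,t-\tau)\,dt,\qquad m_j=\int_0^T\chi_\ell(x_j(t)-z,t-\tau)\,dt .$$

Then $|X_j|\le m_j\le1$. Equation (9) becomes

$$\mathcal R:=\mathcal C-\int_0^T\sum_{i<j}\Phi(x_{ij})\,dt=-\lim_{\delta\to0}\,2gC_0^2\int_\delta^{1/\delta}\frac{d\ell}{\ell\,r^6}\int dz\,d\tau\sum_{i<j}X_iX_j . \tag{11}$$

The lower limit smooths the kernel with the approximate identity $e^{-\delta^2(\nu^2+\omega_k^2)}$. The upper limit subtracts a kernel that tends to zero uniformly. Since the paths are continuous, the convergence in (11) is pointwise and bounded. We may therefore estimate the expectation at fixed $\delta$, provided the estimate is uniform in $\delta$.

### C. Truncation

Let $\langle S\rangle_\kappa$ denote the point of $[-\kappa,\kappa]$ closest to $S$.

**Lemma 3.** *Let $|X_j|\le m_j\le1$, $\kappa\ge2$ and $S_j=X_1+\dots+X_j$. Then*

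$$-\sum_{i<j}X_iX_j\le\sum_j\Big[-X_j\langle S_{j-1}\rangle_\kappa+\frac{m_j}{\kappa}\min\Big(\kappa,\sum_{i<j}m_i\Big)\Big].$$

*Proof.* Let $\varphi(S)=\int_0^S\langle s\rangle_\kappa\,ds$ be Huber's function [17]. It is convex and satisfies $\varphi(S)\le S^2/2$. Hence

$$-\sum_{i<j}X_iX_j=\tfrac12\sum_jX_j^2-\tfrac12S_N^2\le\sum_j\big[\tfrac12X_j^2-\varphi(S_j)+\varphi(S_{j-1})\big].$$

If $|S_{j-1}|\le\kappa-1$, the $j$th term equals $-X_jS_{j-1}$. Otherwise, by convexity, it is at most $-X_j\langle S_{j-1}\rangle_\kappa+m_j/2$. In that case $\sum_{i<j}m_i\ge\kappa-1\ge\kappa/2$, which gives the claim. ∎

Fix $\kappa=2+g^{-1/2}$. At scale $\ell$ we apply Lemma 3 with the threshold $\kappa_\ell$, where

$$\kappa_\ell=\begin{cases}\kappa\,\ell^{-1/2},&\ell\le1,\\ \kappa\,\ell,&\ell\ge1,\end{cases}\qquad\qquad \theta_\ell:=\frac{\kappa}{r^3\kappa_\ell}=\begin{cases}\ell^{1/2},&\ell\le1,\\ \ell^{-4},&\ell\ge1.\end{cases}$$

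Introduce a truncated count of the earlier impurities near a space-time point,

$$F_{j,\ell}(x,t)=\min\Big(\kappa_\ell,\ \frac1\ell\sum_{i<j}\int_0^Te^{-|x-x_i(s)|/2r-|t-s|/\ell}\,ds\Big).$$

We have $\int\chi_\ell=8\pi r^3$. The triangle inequality gives $\chi_\ell*\chi_\ell\le Cr^3\ell^{-1}e^{-|x|/2r-|t|/\ell}$. Together these imply

$$\int dz\,d\tau\,\chi_\ell(x-z,t-\tau)\min\Big(\kappa_\ell,\sum_{i<j}m_i\Big)\le Cr^3F_{j,\ell}(x,t). \tag{12}$$

Inserted in (11), the first term of Lemma 3 contributes $\sum_j\int_0^T(DG_j)(x_j(t),t)\,dt$, with

$$G_j(x,t)=-2gC_0\int_\delta^{1/\delta}\frac{d\ell}\ell\,\frac{\ell}{r^3}\int dz\,d\tau\,\psi_\ell(x-z,t-\tau)\,\langle S_{j-1}(z,\tau)\rangle_{\kappa_\ell}.$$

This function is smooth and depends only on the earlier paths. By (10) and (12),

$$|G_j|\le Cg\int_0^\infty\frac{d\ell}\ell\,\frac{\ell\,\kappa_\ell}{r^3}\le Cg\kappa ,$$

$$|\nabla G_j|^2\le Cg^2\Big(\int_0^\infty\frac{d\ell}\ell\,\frac{\ell}{r^4}F_{j,\ell}\Big)^2\le Cg^2\kappa\int_0^\infty\frac{d\ell}\ell\,\theta_\ell F_{j,\ell}.$$

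The last step uses the Schwarz inequality and $F_{j,\ell}\le\kappa_\ell$, together with $\ell^2\kappa_\ell/(r^8\theta_\ell)=\kappa\min(\ell,1/\ell)$.

By (12), the second term of Lemma 3 contributes at most $C(g/\kappa)\int\frac{d\ell}\ell\,\theta_\ell[F_\ell]$ to the expectation. We bound $[DG]$ by (8) with $\lambda=2/\eta$, and let $\delta\to0$. The result is

$$\mathbb E\mathcal R\le\frac\eta2I+CB\int_0^\infty\frac{d\ell}\ell\,\theta_\ell\,[F_\ell]+O(1),\qquad B=\frac g\kappa+Mg^2\kappa . \tag{13}$$

### D. Elimination of the retardation

The count $F_{j,\ell}$ still involves two different times. For $L\ge2$ let $\zeta(x)=\exp\big(-\sqrt{1+|x|^2/(Lr)^2}\,\big)$. It satisfies

$$e^{-1}e^{-|x|/2r}\le\zeta\le e^{-|x|/Lr},\qquad |\nabla\zeta|\le\zeta/(Lr).$$

Define $n_j^0(x,t)=\sum_{i<j}\zeta(x-x_i(t))$ and

$$n_j^+=\frac1\ell\int_0^te^{-(t-s)/\ell}n^0_j(x,s)\,ds,\qquad n_j^-=\frac1\ell\int_t^Te^{-(s-t)/\ell}n_j^0(x,s)\,ds .$$

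These obey $\pm\ell\,\partial_tn_j^\pm=n_j^0-n_j^\pm$. Put

$$F_j^\pm=\frac{n_j^\pm}{1+n_j^\pm/\kappa_\ell},\qquad G_j^\pm=\mp\ell\,\kappa_\ell\log\big(1+n_j^\pm/\kappa_\ell\big).$$

Then $F_{j,\ell}\le2e\,(F_j^++F_j^-)$ and $|G_j^\pm|\le\ell N$. Moreover,

$$\partial_tG_j^\pm=\frac{n_j^\pm-n_j^0}{1+n_j^\pm/\kappa_\ell}\ge F_j^\pm-n_j^0,\qquad |\nabla G^\pm_j|^2\le\beta_\ell F_j^\pm,\qquad \beta_\ell=\frac{\kappa_\ell\,\ell^2}{L^2r^2}.$$

Equation (8), with $c=0$ and $\lambda=1/\beta_\ell$, gives

$$[F^\pm]-[n^0]\le\beta_\ell I+\tfrac12[F^\pm]+2\ell N^2 .$$

Therefore

$$[F_\ell]\le C\Big(\mathbb E\int_0^T\sum_{i<j}e^{-|x_{ij}(t)|/Lr}\,dt+\beta_\ell I+\ell N^2\Big).$$

We insert this in (13) and use

$$\int\frac{d\ell}\ell\,\theta_\ell\beta_\ell\le\frac{C\kappa}{L^2},\qquad \int\frac{d\ell}\ell\,\theta_\ell\,\ell<\infty,\qquad \int\frac{d\ell}\ell\,\theta_\ell\,e^{-|x|/Lr}\le\frac{CL^4}{(1+|x|)^4}.$$

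Choose $L^2=4+C'B\kappa$, with $C'$ so large that the new multiple of $I$ is at most $\eta I/2$. Then

$$\mathbb E\mathcal R\le\eta I+\mathbb E\int_0^T\sum_{i<j}\frac{A\,dt}{(1+|x_{ij}(t)|)^4}+O(1),\qquad A=CBL^4 .$$

For $g\le1$ we have $B\le Cg^{3/2}$ and $L\le C$. For $g\ge1$ we have $B\le Cg^3$ and $L^4\le Cg^6$. This is the stated bound on $A$.

Finally, let $U$ be the total potential in (5). By (6),

$$\log Z_T\le-(1-\eta)I-\mathbb E\int_0^TU\,dt+O(1).$$

Apply (7) and Lemma 2(b) to $U/(1-\eta)$. This bounds $\log Z_T$ by $-T$ times the right side of (5), up to $O(1)$. The Proposition follows from (3). ∎

## V. Results

For the opposite direction we use the Landau-Pekar product state, as in Refs. [1,4]. For a normalized orbital $u$ write $\langle F\rangle_u=\iint F(x-x')|u(x)|^2|u(x')|^2$. Completing the square in the phonon operators gives the lower bound $E_1\ge-Y(0)/2$. The trial state $u^{\otimes N}$, with the optimal coherent phonon state, then gives

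$$E_N-NE_1\le\frac N2\Big[\int|\nabla u|^2+Y(0)-\langle Y\rangle_u+(N-1)\langle V_{II}-Y\rangle_u\Big]. \tag{14}$$

A negative right side proves binding relative to the exact $E_1$.

### A. Phase diagram

We need a dilute-gas estimate, which we prove by the cell method of Lieb and Yngvason [18].

**Lemma 4.** *Let $\mathcal H=\sum_jp_j^2+\sum_{i<j}1(|x_{ij}|\le1)$. For all $N$ and all $R\ge1$,*

$$\sum_{i<j}1(|x_{ij}|\le R)\le CR^3\,\mathcal H .$$

*Proof.* Let $e(n,d)$ be the ground state energy of $\mathcal H$ for $n$ particles in a Neumann cube of side $d$.

For $d\ge1/4$, a unit ball centered in the cube meets it in a set $\mathcal B$ of volume at least $1/64$. The scale-invariant Sobolev inequality $\|h-\bar h\|_6\le C\|\nabla h\|_2$, with $\bar h$ the mean over the cube, gives

$$|\bar h|^2\le C\Big(\int_{\mathcal B}|h|^2+\int|\nabla h|^2\Big).$$

By the Poincaré inequality, $d^{-3}\int|h|^2$ obeys the same bound. Apply this to each particle, with the ball centered at its cyclic successor. The result is $e(n,d)\ge(n-1)/(Cd^3)$ for all $n\ge0$. For $d\le1/2$ we also have $e(n,d)\ge n(n-1)/2$.

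Now let $d\ge1$ and $n\ge2$. Put $m=\lfloor(n/2)^{1/3}\rfloor$, so that $n/16\le m^3\le n/2$.

- If $m\le4d$, divide the cube into $m^3$ Neumann cubes. The first bound gives $e(n,d)\ge(m/d)^3(n-m^3)/C$.
- If $m>4d$, divide it into $m'^3$ cubes, with $m'=\lceil2d\rceil<m$. The second bound gives $e(n,d)\ge\frac12(n^2/m'^3-n)\ge n^2/4m'^3$.

In both cases $e(n,d)\ge n(n-1)/(Cd^3)$.

Finally, tile space with cubes of side $2R$ and average over translations of the tiling. Two points at distance at most $R$ share a cube with probability at least $1/8$. ∎

Summing Lemma 4 over dyadic radii gives, for $R\ge1$,

$$\sum_{i<j}\frac1{(1+|x_{ij}|)^4}\le C_1\mathcal H,\qquad \sum_{i<j}\frac{1(|x_{ij}|>R)}{(1+|x_{ij}|)^4}\le\frac{C_1}R\,\mathcal H . \tag{15}$$

For the potential (1), define the critical repulsion

$$a_c(\alpha)=\sup\{a\ge0:\ E_N<NE_1\text{ for some }N\}.$$

Since $E_N$ is nondecreasing in $a$, some cluster binds for every $a<a_c$, and none binds for $a>a_c$.

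**Theorem 1.** *There are constants $C$ and $\alpha_0>0$, depending only on $b$ and $\Lambda$, with the following properties.*

*(i) For every $\alpha>0$ we have $\alpha\mu\le a_c(\alpha)<\infty$.*

*(ii) For $\alpha\le\alpha_0$,*

$$\alpha\mu\le a_c(\alpha)\le\alpha\mu+C\alpha^{3/2}.$$

*(iii) For every $\alpha$, impurities with a hard core $|x_{ij}|\le R$ do not bind for any $N$ if $R\ge C(1+\alpha)^{10}$.*

*Proof.* If $a<\alpha\mu$, then $\int(V_{II}-Y)=4\pi(a-\alpha\mu)<0$. Hence $\langle V_{II}-Y\rangle_u<0$ for a broad orbital, and (14) is negative for large $N$. This proves the lower bounds on $a_c$.

For the upper bounds use (5) with $\eta=1/2$ and $\Phi=gv$. The kinetic term is then $\sum_jp_j^2/4M$.

By the first inequality in (15), the operator in (5) is nonnegative provided

$$C_1A\le\frac1{4M},\qquad 4\pi(a-\alpha\mu)\min_{|x|\le1}v\ge C_1A .$$

Since $A\le C\alpha^{3/2}$ at small $\alpha$, this proves (ii).

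For general $\alpha$, write $gv+A(1+|x|)^{-4}\le A'(1+|x|)^{-4}$ with $A'\le C(1+\alpha)^9$. Take $R\ge\max(1,4MC_1A')$. By the second inequality in (15), the attraction at distances beyond $R$ is at most $\mathcal H/4M$. The operator in (5) is therefore nonnegative whenever

$$V_{II}(x)\ge(A'+1)\,1(|x|\le R). \tag{16}$$

The potential (1) satisfies (16) for large $a$, which proves (i). A hard core dominates the step potential in (16), and $MA'\le C(1+\alpha)^{10}$ by (2). This proves (iii). ∎

### B. The smallest multi-polaron

Below the critical line, fix $s\in[0,1)$ and set $a=s\,\alpha\mu$. Then $V_{II}-Y=\alpha\mu\,w$, with $w=4\pi(sv-y)$. Define

$$n_*(s)=\inf\Big\{\frac{\int|\nabla u|^2}{-\langle w\rangle_u}:\ \|u\|_2=1,\ \langle w\rangle_u<0\Big\}.$$

This number is finite because $\int w<0$, and it is positive by Hardy's inequality. Let $N_c$ be the smallest $N$ that binds.

**Theorem 2.** *For every $s\in[0,1)$,*

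$$\lim_{\alpha\to0}\ \alpha\mu\,N_c=n_*(s).$$

Mean-field limits usually determine the energy only up to $o(N)$, which does not decide binding. The following lemma removes this error. Put $\mathcal W=(N-1)^{-1}\sum_{i<j}w(x_{ij})$.

**Lemma 5.** *If $0<n<n_*$, then $\mathcal K+n\mathcal W\ge0$ for all sufficiently large $N$.*

*Proof.* We use Theorem 1.1(i) of Lewin, Nam and Rougerie [19]. For a bounded even pair potential vanishing at infinity, it states that the bosonic ground state energy per particle of $h=\mathcal K+n_*\mathcal W$ converges to

$$\inf_{\|u\|_2=1}\tfrac12\Big(\int|\nabla u|^2+n_*\langle w\rangle_u\Big).$$

This infimum is zero by the definition of $n_*$. The bosonic and unrestricted ground state energies coincide, so $h\ge-o(N)$.

Let $\mathcal W_+$ be $\mathcal W$ with $|w|$ in place of $w$. We claim that

$$\mathcal W_+\le C\mathcal K,\qquad \mathcal W_+\le CN^{-1/4}\mathcal K^{5/4}. \tag{17}$$

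The first bound is Hardy's inequality. For the second, fix the total momentum $\Pi$ of a pair. Then

$$(|p|\,|\Pi-p|)^{-5/4}\le\tfrac12\big(|p|^{-5/2}+|\Pi-p|^{-5/2}\big).$$

The function $|p|^{-5/2}$ is the sum of an integrable and a bounded function, and $w\in L^1\cap L^\infty$. Hence $|w|^{1/2}(|p|\,|\Pi-p|)^{-5/4}|w|^{1/2}$ is bounded uniformly in $\Pi$. Equivalently, $|w|(x_{ij})\le C|p_i|^{5/4}|p_j|^{5/4}$. Summing over pairs and using Hölder's inequality, $\sum_j|p_j|^{5/4}\le N^{3/8}(2\mathcal K)^{5/8}$, proves (17).

Split $\Psi=\Psi_<+\Psi_>$ according to whether $\mathcal K\le\delta N$ or $\mathcal K>\delta N$. Write $k_\Psi=\langle\Psi,\mathcal K\Psi\rangle$. By $h\ge-o(N)$, by (17) and by the Schwarz inequality,

$$\langle\Psi_>,h\Psi_>\rangle\ge-\frac{o(1)}\delta k_\Psi,\qquad |\langle\Psi_<,\mathcal W\Psi_<\rangle|\le C\delta^{1/4}k_\Psi,\qquad |\langle\Psi_<,\mathcal W\Psi_>\rangle|\le C\delta^{1/8}k_\Psi .$$

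Take $\delta$ small and then $N$ large. This gives $h\ge-(n_*/n-1)\mathcal K$, which is the assertion. ∎

*Proof of Theorem 2.* For $n>n_*$ choose $u$ with $\int|\nabla u|^2+n\langle w\rangle_u<0$. Since $Y(0)=O(\alpha)$, the right side of (14) is negative for $N=\lceil n/\alpha\mu\rceil+1$ and small $\alpha$. Thus $\limsup\alpha\mu N_c\le n_*$.

Now take $n<n'<n_*$ and choose $\eta$ with $1-2\eta=n/n'$. Use (5) with $\Phi=Y$. For $N\le n/\alpha\mu$, Hardy's inequality bounds the last term of (5) by $8AN\mathcal K\le C\alpha^{1/2}\mathcal K$. Also $M\to1$ as $\alpha\to0$. For small $\alpha$ and all such $N$ we therefore have

$$E_N-NE_1\ge\inf\operatorname{spec}\Big(\frac n{n'}\,\mathcal K+\alpha\mu\sum_{i<j}w(x_{ij})\Big).$$

The right side is nonincreasing in $N$, because a further particle can be added in an arbitrarily broad orbital. It suffices to consider $N=\lfloor n/\alpha\mu\rfloor$, which tends to infinity. For this $N$ the operator is at least $\frac{\alpha\mu(N-1)}{n'}(\mathcal K+n'\mathcal W)$, which is nonnegative by Lemma 5. Thus $\liminf\alpha\mu N_c\ge n_*$. ∎

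### C. Bipolarons and small clusters

For fixed $a$, a bipolaron exists at large $\alpha$. To see this, take $N=2$ in (14) and an orbital so narrow that $2\langle y\rangle_u>y(0)$. On the other hand, (16) can be satisfied uniformly on any bounded range of $\alpha$. The smallest coupling at which a bipolaron forms is therefore finite for every $a$, and it diverges as $a\to\infty$.

At weak coupling we also have a bound with explicit constants.

**Theorem 3.** *For every cutoff $\Lambda$ and every $V_{II}\ge0$, $N$ impurities do not bind if*

$$2.27\,(N-1)\,\alpha\mu\Big(1+\frac{2\sqrt2}3\,b^2\alpha\mu\Big)\le1 .$$

*Proof.* We have $W(\cdot,\tau)\le\beta(\tau)p^2$, where $\beta(\tau)$ is the Hilbert-Schmidt norm of $|p|^{-1}W(\cdot,\tau)|p|^{-1}$:

$$\beta(\tau)^2=\iint\frac{W(x,\tau)W(x',\tau)}{(4\pi|x-x'|)^2}\,dx\,dx'=\frac1{16\pi^2}\int_0^\infty k\,V_k^4\,e^{-2\omega_k|\tau|}\,dk .$$

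Use $\hat v\le1$ and substitute $z=k\sqrt{k^2+2}$. Since $k^3/\big[(k^2+1)\sqrt{k^2+2}\big]\le\min(1,z^3/4)$, we find with $\vartheta=|\tau|/b$ that

$$\beta(\tau)^2\le\frac12\Big(\frac{\alpha\mu}{2b}\Big)^2\int_0^\infty\min\Big(1,\frac{z^3}4\Big)e^{-z\vartheta}dz\le\frac12\Big(\frac{\alpha\mu}{2b}\Big)^2\min\Big(\frac1\vartheta,\frac3{2\vartheta^4}\Big).$$

Hence

$$\Gamma:=\int_{\mathbb R}\beta(\tau)\,d\tau\le\frac3{\sqrt2}\Big(\frac32\Big)^{1/6}\alpha\mu<2.27\,\alpha\mu .$$

Write $\mathcal C_{12}$ as an integral over the time lag $\tau$. Apply Jensen's inequality with the probability density $\beta/\Gamma$, a device used for polarons in Refs. [8,20]. Lemma 2(c), with $U=W(\cdot,\tau)/M\beta(\tau)$, gives

$$\int e^{\mathcal C_{12}/M\Gamma}\,dP^{\otimes2}\le1 .$$

By (2), the hypothesis implies $(N-1)M\Gamma\le1$. Since $P$ has mass at most one, $\int e^{(N-1)\mathcal C_{12}}dP^{\otimes2}\le1$.

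Each path occurs in exactly $N-1$ pairs. Finner's generalized Hölder inequality [21] therefore gives

$$Z_T\le\int\prod_{i<j}e^{\mathcal C_{ij}}\,dP^{\otimes N}\le\prod_{i<j}\Big(\int e^{(N-1)\mathcal C_{ij}}\,dP^{\otimes2}\Big)^{1/(N-1)}\le1 .$$

The claim follows from (3). ∎

For Li-6 in Na, $b=3.8227$ and $\mu=1.521$. Theorem 3 then excludes a bipolaron for $\alpha\le0.095$. At the typical value $\alpha=10^{-3}$ quoted in Ref. [1], it excludes all clusters with $N\le280$.

## VI. Comparison with the variational treatments

Reference [1] finds a strong-coupling region in which the bipolaron is stable at every repulsion. That calculation uses a sharp cutoff and a zero-range potential treated to first order. For the smeared potential (1), and for hard spheres, Theorem 1 shows that the exact ground state has no such region at any $\alpha$.

The difference has a simple origin. In the Landau-Pekar state two polarons can be held at a fixed large distance with no extra kinetic energy, so an arbitrarily weak attractive tail binds them. By Lemma 1, localizing exact polarons always costs at least the kinetic energy of particles of mass $M$. In three dimensions a weak, rapidly decaying tail cannot overcome this cost.

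Two other predictions are confirmed.

- The line $a=\alpha\mu$ is the miscibility condition $g_{IB}^2=g_{BB}g_{II}$. References [1,4] obtained it from product states at large $N$. Theorem 1 shows that it is the true boundary at weak coupling, with relative error $O(\alpha^{1/2})$. No correlated cluster of any size survives beyond that margin.
- Reference [4] estimated the smallest cluster by placing all impurities in one orbital. Theorem 2 shows that the optimized version of this criterion is asymptotically exact as $\alpha\to0$, although it was introduced as a strong-coupling approximation. For $s=0$ and $\Lambda\to\infty$, the Gaussian trial value of $n_*$ is the number $3.84$ found in Ref. [1] as the threshold of $\alpha\mu$ for one polaron.

## VII. Conclusions

We have bounded the exact $N$-polaron binding energy by that of a static Hamiltonian, uniformly in $N$. At every coupling, a sufficiently strong short-range repulsion prevents all binding. At weak coupling the phase diagram is determined to leading order: there is no bound cluster for $a>\alpha\mu+C\alpha^{3/2}$, while for $a=s\alpha\mu$ with $s<1$ the first one appears at $N\simeq n_*(s)/\alpha\mu$.

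These statements concern the Fröhlich Hamiltonian and do not cover strong depletion of the condensate. Theorems 1 and 2 hold at fixed cutoff. The constants in Theorem 1 have not been evaluated, and its exponents $3/2$ and $10$ are not claimed to be optimal. The precise location of the bipolaron threshold at intermediate coupling remains open.

## References

[1] W. Casteels, J. Tempere and J. T. Devreese, *Bipolarons and multi-polarons consisting of impurity atoms in a Bose-Einstein condensate*, arXiv:1403.6588.

[2] F. M. Cucchietti and E. Timmermans, Phys. Rev. Lett. **96**, 210401 (2006); J. Tempere *et al.*, Phys. Rev. B **80**, 184504 (2009).

[3] F. Grusdt, N. Mostaan, E. Demler and L. A. Peña Ardila, arXiv:2410.09413.

[4] D. H. Santamore and E. Timmermans, New J. Phys. **13**, 103029 (2011).

[5] A. Camacho-Guardian, L. A. Peña Ardila, T. Pohl and G. M. Bruun, Phys. Rev. Lett. **121**, 013401 (2018).

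[6] P. Naidon, arXiv:1607.04507.

[7] J. Lampart, J. Math. Phys. **61**, 101902 (2020); B. Hinrichs and J. Lampart, *A lower bound on the critical momentum of an impurity in a Bose-Einstein condensate*, C. R. Math. **362** (2024).

[8] R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, Publ. Math. IHÉS **113**, 39 (2011).

[9] G. A. Bley, arXiv:1610.09700.

[10] R. P. Feynman, Phys. Rev. **97**, 660 (1955); J. Lőrinczi, F. Hiroshima and V. Betz, *Feynman-Kac-Type Theorems and Gibbs Measures on Path Space* (de Gruyter, 2011).

[11] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[12] V. Betz and H. Spohn, Probab. Theory Relat. Fields **131**, 459 (2005).

[13] S. Polzer, *Stochastic ordering in regular polaron models*, arXiv:2612.31571.

[14] E. B. Davies, Amer. J. Math. **109**, 319 (1987).

[15] M. D. Donsker and S. R. S. Varadhan, Comm. Pure Appl. Math. **36**, 505 (1983); M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

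[16] L. Onsager, J. Phys. Chem. **43**, 189 (1939); C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).

[17] P. J. Huber, Ann. Math. Statist. **35**, 73 (1964).

[18] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[19] M. Lewin, P. T. Nam and N. Rougerie, Adv. Math. **254**, 570 (2014).

[20] G. A. Bley and L. E. Thomas, arXiv:1512.00356.

[21] H. Finner, Ann. Probab. **20**, 1893 (1992).
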